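# A Determinant Test of Quantum Mechanics in Neutrino Oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on quantum mechanics violation (QMV) in neutrino oscillation are usually set on a few parameters, with the others put to zero. We prove an inequality that bounds all of them at once by a ratio of determinants of oscillation probabilities. It holds for every Lindblad evolution that does not decrease entropy, with any number of flavors and any matter profile. It needs no adiabatic or weak-damping approximation and no knowledge of the Hamiltonian, and its constant is optimal. For three flavors in vacuum it uses only the $\nu_e$ survival probability, and it gives zero for standard oscillation. In vacuum we also remove the entropy assumption.

PACS numbers: 14.60.Pq, 03.65.Yz

## 1. Introduction

Neutrino oscillation is interference sustained over very long distances, so it is sensitive to a small loss of coherence. Following Hawking's argument that gravity may turn pure states into mixed ones, Ellis, Hagelin, Nanopoulos and Srednicki added a dissipative term to the Liouville equation [1].

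Ma and Hu [2] applied this term to two neutrino flavors with conserved energy, where it has three parameters $\alpha,\beta,\gamma$. They treated vacuum and adiabatic matter. From the vacuum formula they obtained

$$\alpha+\gamma\le-\frac2t\ln\left|1-\frac{2P(\nu_e\to\nu_\mu)}{\sin^22\theta}\right|,\tag{1}$$

and they gave a similar bound in matter.

The theory has since been developed for two and three flavors [3,4], and strong limits have been set [5–8]. For three flavors the general term has 64 real parameters, and the analyses we know restrict it to small families. For example, 207 days of JUNO data give $\gamma_{21}=\gamma_{31}<2.87\times10^{-22}$ GeV if $\gamma_{32}=0$, and $\gamma_{31}=\gamma_{32}<6.73\times10^{-21}$ GeV if $\gamma_{21}=0$ (energy-independent rates, 90% CL) [8]. Such limits do not by themselves bound the general term. Strong dissipation can leave some oscillations undamped, and the Hamiltonian is inferred from the same data.

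Our aim is a replacement for Eq. (1) that covers the whole parameter space. For three flavors in vacuum, with non-decreasing entropy, it reads

$$\kappa\le\frac1{2L}\,\ln\frac{\det\big[P_{ee}(|j-l|a)-\frac13\big]_{j,l=0}^{6}}{\Big|\det\big[P_{ee}(L+(j+l)a)-\frac13\big]_{j,l=0}^{6}\Big|}.\tag{2}$$

Here $a,L>0$ are arbitrary, and $\kappa$ is the total strength of the QMV term, which bounds each of its parameters.

Section 2 sets up the formalism and three estimates. Sections 3 and 4 treat vacuum and arbitrary matter. Section 5 deals with finite accuracy and compares the result with earlier work. Section 6 concludes, and Appendix A computes the optimal constant.

## 2. The density-matrix formalism for N flavors

We take $N\ge2$ flavors at fixed energy and the general completely positive Markovian equation [9]

$$\frac{d\rho}{dt}=\mathcal L\rho=-i[H,\rho]+\sum_n\Big(V_n\rho V_n^\dagger-\tfrac12\{V_n^\dagger V_n,\rho\}\Big).\tag{3}$$

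The matrices $H$ and $V_n$ may depend piecewise continuously on $t$. The $V_n$ are traceless, since their traces can be absorbed in $H$. We write $\Phi(t,s)$ for the propagator and $\|\cdot\|$ for the Hilbert–Schmidt norm. Hermitian matrices carry the real scalar product $\langle X,X'\rangle=\mathrm{Tr}\,XX'$.

The QMV parameters are the entries of the Kossakowski matrix $C_{ab}=\sum_nv_{na}v_{nb}^*$, where $v_{na}$ are the components of $V_n$ in an orthonormal traceless basis. We define

$$\kappa=\mathrm{Tr}\,C=\sum_n\|V_n\|^2 .$$

Since $C\ge0$, we have $|C_{ab}|\le\kappa$. Thus $\kappa=0$ exactly when the QMV term vanishes.

For Hermitian $X$, expanding the commutators gives

$$-\langle X,\mathcal LX\rangle=D(X)+\tfrac12\mathrm{Tr}\,YX^2,\tag{4}$$

where

$$D(X)=\tfrac12\sum_n\|[V_n,X]\|^2,\qquad Y=\sum_n[V_n^\dagger,V_n]=-\mathcal L(\mathbb 1).$$

If entropy never decreases, as assumed in [1,2], the state $\mathbb 1/N$ is stationary and $Y=0$. Then $\Phi$ and its transpose $\Phi^T$ are contractions in the norm $\|\cdot\|$.

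We need three estimates. Below, $G(x)$ is the Gram matrix $\langle x_j,x_l\rangle$ of vectors $x_1,\dots,x_r$.

**(a) A bound on Gram matrices.** Let $T(t,s)$ be contractions with $T(u,t)T(t,s)=T(u,s)$ and $T(s,s)=1$. Take vectors $e_j$ at points $s_1\le\dots\le s_r$, and define a symmetric matrix by $K_{jl}=\langle e_l,T(s_l,s_j)e_j\rangle$ for $j\le l$. Then

$$G(x)\le K\quad\text{for } x_j=T(t,s_j)e_j,\ t\ge s_r;\qquad G(y)\le K\quad\text{for } y_j=T(s_j,t)^Te_j,\ t\le s_1.\tag{5}$$

To prove this, take real numbers $b_j$ and put $z_l=\sum_{j\le l}b_jT(s_l,s_j)e_j$, with $z_0=0$. Separating the last term and using the contraction property,

$$\|z_l\|^2\le\|z_{l-1}\|^2+2b_l\sum_{j<l}b_jK_{jl}+b_l^2K_{ll}.$$

Summing over $l$ gives $\|\sum_jb_jx_j\|^2\le\|z_r\|^2\le b^TKb$. The second inequality follows by applying the same argument to the transposes in reverse order.

**(b) The change of volume.** Let $x_1(t),\dots,x_r(t)$ be linearly independent Hermitian solutions of Eq. (3). Jacobi's formula $d\ln\det G/dt=\mathrm{Tr}\,G^{-1}\dot G$ gives

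$$\frac d{dt}\ln\det G(x)=2\sum_{b=1}^r\langle X_b,\mathcal LX_b\rangle,\tag{6}$$

where the $X_b$ form an orthonormal basis of their span at time $t$.

**(c) The dissipation in $k$ directions.** The sum of $D$ over an orthonormal basis of the Hermitian matrices, or of the traceless ones, is $N\kappa$. For any $k\le2N-3$ orthonormal Hermitian matrices,

$$\sum_{b=1}^kD(X_b)\le\mu_k\kappa,\tag{7}$$

where

$$\mu_0=0,\qquad\mu_{2m}=m+1\ \ (m\ge1),\qquad\mu_{2m+1}=\tfrac12\Big(m+2+\sqrt{m(m+2)}\Big)\ \ (m\ge0).$$

Both statements are proved in Appendix A.

For $(N-1)^2+1\le r\le N^2-1$ we define

$$c_r=N-\mu_{N^2-1-r}>0.\tag{8}$$

Two flavors have $c_2=1$ and $c_3=2$. Three flavors have $c_5=(3-\sqrt3)/2$, $c_6=1$, $c_7=2$ and $c_8=3$.

Now let $Y=0$ and let the $x_j$ be traceless. Their span leaves out $k=N^2-1-r$ traceless directions. By Eqs. (4) and (7), the right side of Eq. (6) is at most $-2c_r\kappa$. We integrate this and use the Cauchy–Schwarz inequality for volumes, $|\det\langle y_j,x_l\rangle|^2\le\det G(y)\det G(x)$. For any Hermitian $y_1,\dots,y_r$ the result is

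$$\big|\det\langle y_j,\Phi(t_2,t_1)x_l\rangle\big|\le\sqrt{\det G(x)\det G(y)}\;\exp\Big(-c_r\int_{t_1}^{t_2}\kappa\,dt\Big).\tag{9}$$

If the $x_j$ are linearly dependent, both sides vanish.

## 3. A bound on QMV in vacuum

In this section $\mathcal L$ is constant, which also covers matter of constant density. Let $P(t)$ be the survival probability of one flavor, with projector $\Pi$.

### (i) Entropy does not decrease

Put $e=\Pi-\mathbb 1/N$. Then $f(t)=P(t)-1/N=\langle e,e^{t\mathcal L}e\rangle$. For $a,L>0$ define

$$K_{jl}=f(|j-l|a),\qquad M_{jl}=f(L+(j+l)a),\qquad j,l=0,\dots,r-1.$$

Choose $x_j=e^{ja\mathcal L}e$ and $y_j=(e^{ja\mathcal L})^Te$. Then $M_{jl}=\langle y_j,e^{L\mathcal L}x_l\rangle$, and both Gram determinants are at most $\det K$ by Eq. (5). For every $r$ in the range of Eq. (8), Eq. (9) becomes

$$\boxed{\;c_r\,\kappa L\le W\equiv\ln\frac{\det K}{|\det M|}\;}\tag{10}$$

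with $W=\infty$ if $\det M=0$.

For the rest of this section we take $r=N^2-N+1$. For $N=3$ this gives Eq. (2). It uses at most 19 nonzero baselines, and only 13 when $L=a$.

To evaluate $W$ in examples, suppose $f(t)=\sum_mw_me^{\lambda_mt}$. The Cauchy–Binet formula gives

$$\det M=\sum_{|S|=r}\ \prod_{m\in S}w_me^{\lambda_mL}\prod_{\substack{m<m'\\ m,m'\in S}}\big(e^{\lambda_ma}-e^{\lambda_{m'}a}\big)^2 .\tag{11}$$

*The bound is zero for standard oscillation.* With $p_i=|U_{ei}|^2$, quantum mechanics gives

$$P_0(t)-\frac1N=\Big(\sum_ip_i^2-\frac1N\Big)+\sum_{i\ne j}p_ip_j\,e^{-i(E_i-E_j)t}.\tag{12}$$

We call $P_0$ nondegenerate if the $p_i$ are positive and not all equal, and the $r$ numbers $z_m\in\{1,\ e^{-i(E_i-E_j)a}\}$ are distinct. All $r$ weights $w_m$ are then positive, and $K_{jl}=\sum_mw_m\bar z_m^{\,j}z_m^l$. Hence

$$\det K=\prod_mw_m\prod_{m<m'}|z_m-z_{m'}|^2=|\det M|>0.\tag{13}$$

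So $W=0$, and such data force every QMV parameter to vanish.

*At long baselines the bound is close to the true value.* Suppose $\det M$ does not vanish identically in $L$, and put $\Lambda=\liminf_{L\to\infty}W/L$.

The determinant is a matrix element of the $r$-th exterior power of $e^{L\mathcal L}$. It is therefore a sum of polynomials times $e^{zL}$, where each $z$ is a sum of $r$ of the eigenvalues of $\mathcal L$. All eigenvalues have non-positive real part and their total is $-N\kappa$, so $\mathrm{Re}\,z\ge-N\kappa$.

For a nonzero sum of this form, $\limsup L^{-1}\ln|\det M|$ is the largest $\mathrm{Re}\,z$ that occurs. Together with Eq. (10), this gives $c_r\kappa\le\Lambda\le N\kappa$. For three flavors,

$$\Lambda/3\le\kappa\le\Lambda/2 .\tag{14}$$

*The constant in Eq. (2) is optimal.* Take any nondegenerate oscillation parameters with $p_3\neq1/3$. In the mass basis let $V_1=V_2^\dagger=\sqrt g\,|1\rangle\langle2|$, so that $\kappa=2g$. With $\omega_{ij}=E_i-E_j$,

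$$\begin{aligned}f(t)={}&\tfrac32(p_3-\tfrac13)^2+\tfrac12(p_1-p_2)^2e^{-2gt}+2p_1p_2e^{-gt}\cos\omega_{21}t\\&+2p_3e^{-gt/2}(p_1\cos\omega_{31}t+p_2\cos\omega_{32}t).\end{aligned}$$

At large $L$, the term of Eq. (11) that omits $e^{-2gt}$ dominates. Its coefficient is nonzero and it decays as $e^{-4gL}$. Thus $\Lambda=2\kappa$, and the factor 2 in Eq. (2) cannot be increased.

### (ii) No assumption on entropy

Now allow $Y\ne0$. Let $\hat K$ and $\hat M$ be defined like $K$ and $M$, with $P$ in place of $f$. If $\hat K$ is positive definite and $\det\hat M\ne0$, then

$$\kappa\,(c'L-\ell)\le\ln\frac{\det\hat K}{|\det\hat M|},\tag{15}$$

where

$$c'=\frac{3N}4-\mu_{N-1},\qquad\ell=\frac a2\Big[r(r-1)+\sum_{j,l}|j-l|\,\hat K_{jl}\,\big|(\hat K^{-1})_{jl}\big|\Big].$$

The constant $c'$ is $1/2$ for $N=2$ and $1/4$ for $N=3$. In general $c'\ge(N-2)/4$, because $\mu_k\le(k+2)/2$. The length $\ell$ is fixed by the data and does not depend on $L$. So Eq. (15) bounds $\kappa$ whenever $L>\ell/c'$.

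We first bound the $Y$ term in Eq. (4). Since $Y\le\sum_nV_n^\dagger V_n$ and $\mathrm{Tr}\,Y=0$, the positive eigenvalues of $Y$ sum to at most $\kappa$, and the negative ones to at least $-\kappa$. Call the eigenvalues $\eta_i$.

The form $\frac12\mathrm{Tr}\,YX^2$ has eigenvalues $(\eta_i+\eta_j)/4$, one for each ordered pair $(i,j)$, and its trace is zero. A given index occurs at most $k+1$ times among $k$ distinct ordered pairs. So any $k$ of these eigenvalues sum to at most $(k+1)\kappa/4$.

An $r$-dimensional subspace of all Hermitian matrices leaves out $k=N-1$ directions. The right side of Eq. (6) is therefore at most $-2c'\kappa$. Thus Eq. (9) holds for arbitrary Hermitian $x_j$, with $c'$ in place of $c_r$.

Next we bound the Gram matrices. By Eq. (4), $e^{-\kappa t/2}e^{t\mathcal L}$ is a contraction. Apply Eq. (5) to it with $e_j=\Pi$, and define $\tilde K_{jl}=e^{-\kappa a|j-l|/2}\hat K_{jl}$. Restoring the scale factors, the vectors $x_j=e^{ja\mathcal L}\Pi$ and $y_j=(e^{ja\mathcal L})^T\Pi$ satisfy

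$$\det G(x),\ \det G(y)\le e^{\kappa ar(r-1)/2}\det\tilde K .$$

The matrix $\tilde K$ is positive definite, since it dominates a nonsingular Gram matrix. Concavity of $\ln\det$ gives

$$\ln\det\tilde K\le\ln\det\hat K+\mathrm{Tr}\,\hat K^{-1}(\tilde K-\hat K).$$

Finally, $|\tilde K_{jl}-\hat K_{jl}|\le\frac12\kappa a|j-l|\hat K_{jl}$. Substituting these bounds in the modified Eq. (9) proves Eq. (15).

As a consequence, **if a three-flavor survival probability equals a nondegenerate $P_0$ at $t=a,2a,\dots,15a$, then all 64 QMV parameters vanish.** Indeed, $P(ja)$ obeys a linear recurrence of order 9 by the Cayley–Hamilton theorem, and $P_0(ja)$ obeys one of order 7. Their difference obeys one of order 16 and vanishes for $j=0,\dots,15$, so it vanishes for all $j$. Equation (13) also holds for $\hat K$ and $\hat M$, with constant weight $\sum_ip_i^2$. The right side of Eq. (15) is therefore zero for every $L=na$, and large $n$ gives $\kappa=0$.

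## 4. A bound on QMV in matter

Let $H(t)$ and $V_n(t)$ now be arbitrary, subject to $Y(t)=0$. This includes non-adiabatic resonances, density jumps and non-standard interactions. It also includes QMV terms tied to either the vacuum basis or the local matter basis.

A *station* is a point on the path together with a flavor. For two stations $u,v$, let $P_{uv}=P_{vu}$ be the probability that a neutrino produced at the upstream one, with its flavor, is found at the downstream one with that station's flavor. For stations at the same point, $P_{uv}$ is 1 if the flavors agree and 0 otherwise.

Take a set $I$ of $r$ stations at or before $t_1$, and a set $O$ of $r$ stations at or after $t_2>t_1$. The matrix $P_{uv}-1/N$ has diagonal blocks $K_I$ and $K_O$, and a block $M$ with rows in $O$ and columns in $I$.

Put $e_u=\Pi_u-\mathbb 1/N$, and let $s_u$ be the position of station $u$. Choose $x_u=\Phi(t_1,s_u)e_u$ for $u\in I$, and $y_v=\Phi(s_v,t_2)^Te_v$ for $v\in O$. Then $M_{vu}=\langle y_v,\Phi(t_2,t_1)x_u\rangle$, and Eq. (5) gives $G(x)\le K_I$ and $G(y)\le K_O$. Equation (9) yields our general result:

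$$\boxed{\;c_r\int_{t_1}^{t_2}\kappa(t)\,dt\le W\equiv\ln\frac{\sqrt{\det K_I\det K_O}}{|\det M|},\qquad(N-1)^2+1\le r\le N^2-1.\;}\tag{16}$$

Only probabilities enter $W$.

With more than $r$ stations on each side, one may use $F^TK_IF$, $F'^TK_OF'$ and $F'^TMF$, for any real matrices $F,F'$ with $r$ columns. This replaces the vectors by linear combinations, so the proof is unchanged. For three flavors the smallest case is $r=5$, the number of modes in a constant term and two oscillation frequencies.

Neither the constant nor the lower limit on $r$ can be improved.

### (i) For $r\ge(N-1)^2+1$, equality is attained

Between $t_1$ and $t_2$, take $H=0$ and a single Hermitian $V=A$, where $A$ is any real multiple of the extremal matrix in Appendix A. For $k=0$, any traceless $A$ will do.

Let $\mathcal S$ consist of the traceless Hermitian matrices orthogonal to the $k=N^2-1-r$ directions selected there. It is invariant under $\mathcal L$, and the propagator has determinant $\exp(-c_r\int\kappa\,dt)$ on it.

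In the eigenbasis of $A$, $\mathcal S$ is spanned by matrices $|\psi\rangle\langle\psi|-\mathbb 1/N$. Here $\psi$ runs over the $|i\rangle$, and over those of $(|i\rangle+|j\rangle)/\sqrt2$ and $(|i\rangle+i|j\rangle)/\sqrt2$ whose off-diagonal direction was not selected. Choose $\psi_1,\dots,\psi_r$ that give a basis.

Place $\nu_e$ stations at distinct points outside $[t_1,t_2]$, and set $V_n=0$ outside this interval. A constant Hamiltonian between neighboring points can produce any unitary matrix. We can therefore arrange that $\nu_e$ from the $j$-th station of $I$ reaches $t_1$ as $\psi_j$. Likewise, $\psi_j$ leaving $t_2$ can be made to reach the $j$-th station of $O$ as $\nu_e$.

Then $K_I=K_O$ is the Gram matrix of the chosen basis, and $\det M=\det K_I\exp(-c_r\int\kappa\,dt)$. Equality holds in Eq. (16) for every value of $\int\kappa\,dt$.

### (ii) For $r\le(N-1)^2$, $W$ gives no bound

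Repeat the construction with $A\propto\mathrm{diag}(N-1,-1,\dots,-1)$. The traceless Hermitian matrices commuting with $A$ form an undamped space of dimension $(N-1)^2$. It is spanned by matrices of the same kind as above. Choosing $r$ independent ones gives $W=0$, however large $\kappa$ is.

## 5. Bounds on the QMV parameters at finite accuracy

We return to Section 3(i) with $r=N^2-N+1$. Suppose that $|P-P_0|\le\epsilon$ at the baselines used, for some nondegenerate $P_0$. The parameters of $P_0$ need not be those of the true Hamiltonian. Let $K_0,M_0$ be its matrices, and put $\xi=r\epsilon\,\mathrm{Tr}\,K_0^{-1}$. If $\xi<1$, then

$$\kappa\le\frac{\xi-\ln(1-\xi)}{c_rL}.\tag{17}$$

To prove this, note that $R=K_0^{-1/2}M_0K_0^{-1/2}$ is the matrix of scalar products between two orthonormal families, so it is a contraction. By Eq. (13), $|\det R|=1$, so $R$ is orthogonal.

The errors $K-K_0$ and $M-M_0$ have operator norm at most $r\epsilon$. After multiplication by $K_0^{-1/2}$ on both sides, they have trace norm at most $\xi$. Any matrix $B$ of trace norm at most $\xi<1$ satisfies $1-\xi\le|\det(1+B)|\le e^\xi$, because the moduli of its eigenvalues sum to at most $\xi$. Therefore $\det K\le e^\xi\det K_0$ and $|\det M|\ge(1-\xi)\det K_0$, and Eq. (10) gives Eq. (17).

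A bound on $\kappa$ also controls the channels that were not measured. Acting on a density matrix, the QMV term in Eq. (3) has trace norm at most $2\kappa$. Duhamel's formula then gives, for all flavors,

$$\big|P(\nu_\alpha\to\nu_\beta;t)-P^{H}(\nu_\alpha\to\nu_\beta;t)\big|\le\kappa t,\tag{18}$$

where $P^H$ is computed from $H$ alone. So $\nu_e$ disappearance limits QMV even in $\nu_\mu\to\nu_\tau$. Equation (18) also shows that no bound can vanish faster than linearly in $\epsilon$, which is the order of Eq. (17).

For an illustration, take $p=(0.681,\,0.297,\,0.022)$ and the idealized ratio $\Delta m^2_{31}/\Delta m^2_{21}=33$. Let $a$ be one seventh of the solar oscillation length. The $z_m$ are then the seventh roots of unity, and $K_0$ has eigenvalues $7w_m$. Hence

$$\xi=\epsilon\sum_mw_m^{-1}\simeq450\,\epsilon,$$

and $\kappa L\lesssim450\,\epsilon$ for $\xi\ll1$. This is a worst-case error estimate, dominated by the weakest line, $p_2p_3\simeq0.0065$.

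We have not fitted data and we claim no new numerical limit. The test needs several baselines at one energy. If $H$ and $C$ both scale as $1/E$, a wide enough range of $L/E$ serves instead. Energy smearing must be included in $\epsilon$.

We now compare with earlier work. The two-flavor model of [2] is positive but in general not completely positive. For $r=N^2-1$, however, our proof uses only the contraction property and the trace of $\mathcal L$, which is $-(\alpha+\gamma)$ in that model. So with three stations on each side,

$$\int_{t_1}^{t_2}(\alpha+\gamma)\,dt\le W .$$

This covers both the oscillating and the overdamped regime of [2]. It needs neither the mixing angle nor the adiabatic condition.

Several ingredients are known in other settings. Estimate (a) is the positivity behind Sz.-Nagy's dilation theorem [10]. Wolf and Cirac used the determinant of a channel to study irreversibility [11]. Veitia and van Enk estimated the unitarity of a gate from determinants of probabilities, using complete sets of preparations and measurements [12]. That method does not apply directly here: Eq. (12) has only seven modes for $N=3$, so the complete $8\times8$ determinant vanishes for standard oscillation. Other tests for dissipation use chosen input states or Bell sampling [13], which neutrino experiments do not have.

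The closest mathematical precedent is the work of Caro and Graswald [14]. They bound the determinant of a Markovian channel by its $k$ smallest singular values, using the strategy of our steps (b) and (c). Their constant, valid also for $Y\ne0$, is $(\sqrt k+1)^2/2$ in place of our $\mu_k$.

The case $k=1$ of Eq. (7) is known. It is related to the theorem that no relaxation rate exceeds $1/N$ of the sum of all rates [15], which implies the $L\to\infty$ limit of Eq. (2). These results concern singular values or eigenvalues, which oscillation experiments do not measure directly. To our knowledge, the finite-baseline inequalities (10), (15) and (16) and their optimality properties are new.

## 6. Conclusions

For an $N$-flavor Lindblad evolution with non-decreasing entropy, a ratio of determinants of oscillation probabilities bounds the whole QMV term. The bound holds in any matter profile, for any Hamiltonian and at any strength of dissipation. Its constant is optimal, and $(N-1)^2+1$ is the smallest size of determinant for which it can hold.

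For three flavors in vacuum, $\nu_e$ survival alone is enough. The bound is zero for standard oscillation, grows linearly with the experimental error, and at long baselines determines the total QMV strength to within a factor $3/2$. A weaker form holds for all 64 parameters without the entropy assumption.

## Appendix A: The dissipation in k directions

Write $V_n=A_n+iB_n$, with $A_n,B_n$ Hermitian and traceless. For Hermitian $X$,

$$\|V_n\|^2=\|A_n\|^2+\|B_n\|^2,\qquad\|[V_n,X]\|^2=\|[A_n,X]\|^2+\|[B_n,X]\|^2 .$$

It is therefore enough to prove statement (c) for one traceless Hermitian $A$. Let its eigenvalues be $a_i$, so that $\kappa=\sum_ia_i^2$. In its eigenbasis,

$$D(X)=\tfrac12\sum_{i,j}(a_i-a_j)^2|X_{ij}|^2 .$$

This form vanishes on diagonal matrices, including $\mathbb 1$. Each pair $i<j$ contributes the eigenvalue $\frac12(a_i-a_j)^2$ twice, for the real and imaginary parts of $X_{ij}$. The trace is $\sum_{i<j}(a_i-a_j)^2=N\kappa$, as claimed.

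By Ky Fan's principle, the left side of Eq. (7) is at most the sum of the $k$ largest eigenvalues. For $k\ge1$ this sum has the form

$$\sum_qh_q\,(\mathbf b_q\cdot\mathbf a)^2 .\tag{A1}$$

Here $q=(i,j)$ runs over $\lceil k/2\rceil$ distinct pairs, and $\mathbf b_q\cdot\mathbf a=a_i-a_j$. Every weight $h_q$ is 1, except for one weight $\frac12$ when $k$ is odd.

As a quadratic form in $\mathbf a$, (A1) has the same largest eigenvalue as the matrix $\sqrt{h_qh_{q'}}\;\mathbf b_q\cdot\mathbf b_{q'}$. We have $\mathbf b_q\cdot\mathbf b_q=2$, and $|\mathbf b_q\cdot\mathbf b_{q'}|\le1$ for $q\neq q'$. The entries are thus bounded in modulus by those of

$$Q_{qq'}=h_q\delta_{qq'}+\sqrt{h_qh_{q'}} .$$

Hence (A1) is at most $\mu\kappa$, where $\mu$ is the largest eigenvalue of $Q$. This is the largest root of

$$\sum_q\frac{h_q}{\mu-h_q}=1 .\tag{A2}$$

For $k=2m$ it is $m+1$. For $k=2m+1$, Eq. (A2) becomes $\mu^2-(m+2)\mu+\frac12(m+2)=0$, whose larger root is $\mu_{2m+1}$. This proves Eq. (7).

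For equality, choose the pairs $(1,2),\dots,(1,\lceil k/2\rceil+1)$, which is possible because $k\le2N-3$. Then $\mathbf b_q\cdot\mathbf b_{q'}=1$ for $q\ne q'$, so the matrix above equals $Q$. Let $\mathbf a$ be an eigenvector of (A1) with eigenvalue $\mu_k$. It is orthogonal to the null vector $(1,\dots,1)$, so $A=\mathrm{diag}(\mathbf a)$ is traceless. Select both off-diagonal directions for each pair of weight 1, and the real direction for the pair of weight $\frac12$. These $k$ eigendirections of $D$ give equality in Eq. (7).
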